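# Complete asymptotic expansions for the drift estimator of the fractional Ornstein–Uhlenbeck process, for every Hurst index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tudor and Yoshida found the first correction to the normal approximation of the moment estimator of the drift, for $1/2<H<3/4$. We expand its law to every order, for every $H\in(0,1)$, in the same weighted total variation norm. This includes the critical index $H=3/4$ and the Rosenblatt regime $H>3/4$. We also find the leading error term of their formula, and the exact convergence rate for $H\ge3/4$, which has a further transition at $H=5/6$.

## 1. Introduction

Let $dX_t=-\theta X_t\,dt+\varsigma\,dB_t$ and $X_0=x_0$, where $B$ is a fractional Brownian motion of index $H$. Put
$$Q_T=\int_0^TX_t^2\,dt,\qquad \mu=H\Gamma(2H),\qquad \tilde\theta_T=\Big(\frac{Q_T}{\varsigma^2\mu T}\Big)^{-1/(2H)}.$$
As in [3], let $\Theta\ni\theta$ be bounded and open with closure in $(0,\infty)$. Let $\beta$ be smooth on $\Theta$ and bounded together with its derivatives, and let $q=\min(\frac12,3-4H)$. Define
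$$\hat\theta_T=\tilde\theta_T-T^{-1/2-q}\beta(\tilde\theta_T)$$
if this number and $\tilde\theta_T$ lie in $\Theta$. Otherwise $\hat\theta_T$ is a prescribed point of $\Theta$. For $H\ge3/4$ we take $\beta=0$. For a signed measure $m$ write $\|m\|_d=\int(1+|x|^d)\,|m|(dx)$.

### Previous results

Hu and Nualart [1] and Hu, Nualart and Zhou [2] found the limit law. It is Gaussian for $H\le3/4$ and Rosenblatt for $H>3/4$.

To my knowledge, the best refinement is that of Tudor and Yoshida [3, Theorem 1.1]. For $1/2<H<3/4$ they give a density $p_{H,T}$, a Gaussian plus a correction of order $T^{-q}$, such that
$$\|\mathcal L(\sqrt T(\hat\theta_T-\theta))-p_{H,T}\|_d=o(T^{-q}).$$

Other work gives upper bounds. Examples are the Kolmogorov bound $O(T^{-1/2})$ for $H<1/2$ [4], recent Berry–Esseen bounds for related estimators [5, 6], and bounds for Rosenblatt approximation [7]. Higher-order Edgeworth expansions are known for the maximum likelihood estimator of discrete long-memory series [8]. I know of no expansion for $\hat\theta_T$ beyond first order, and of none for $H<1/2$ or $H\ge3/4$.

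### New results

By self-similarity we take $\theta=\varsigma=1$. For the general case, replace $T,\ x_0,\ \hat\theta_T,\ \beta$ by $\theta T,\ \theta^Hx_0/\varsigma,\ \hat\theta_T/\theta,\ \theta^{q-1/2}\beta(\theta\,\cdot)$. All parameters are fixed as $T\to\infty$. Set
$$\alpha=2H-1,\quad \rho=H\alpha,\quad c=2\mu\sin\pi H,\quad \nu_n=\frac{2^{n-1}(n-1)!}{(-2H\mu)^n},$$
$$a_n=\frac{c^n}{2\pi}\,\mathrm B\Big(\frac{1-n\alpha}2,\ n-\frac{1-n\alpha}2\Big).$$
The beta function is continued analytically, so $a_n$ is finite unless $n\alpha$ is a positive odd integer. Note that $a_1=\mu$.

Let $W_T=(\hat\theta_T-1)/h_T$. The rate $h_T$ and the limit density $p_0$ are as follows.

| Range | $h_T$ | Law with density $p_0$ |
|---|---|---|
| $H<3/4$ | $T^{-1/2}$ | $N(0,\nu_2a_2)$ |
| $H=3/4$ | $(\log T/T)^{1/2}$ | $N(0,16/(9\pi))$ |
| $H>3/4$ | $T^{2H-2}$ | $\nu_1\sum_j\lambda_j^\circ(N_j^2-1)$ |

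Here the $N_j$ are independent standard normal variables, and the $\lambda_j^\circ$ are the eigenvalues of the kernel $\rho|s-t|^{\alpha-1}$ on $L^2(0,1)$.

Let $\Omega$ be the additive semigroup generated by $\frac12$ and $\frac32-2H$ if $H<3/4$, and by $2-2H$ and $4H-3$ if $H>3/4$.

**Theorem 1.** Let $H\in(0,1)$.

(a) If $H\ne3/4$, there are Schwartz functions $p_{\omega,l}$, independent of $T$ and finitely many for each $\omega\in\Omega$, such that for all $N,d>0$,
$$\Big\|\mathcal L(W_T)-p_0-\sum_{\omega\in\Omega,\ 0<\omega\le N}\ \sum_{l\ge0}T^{-\omega}(\log T)^l\,p_{\omega,l}\Big\|_d=o(T^{-N}).$$
If $H$ is irrational, no logarithms occur.

(b) If $H=3/4$, there are Schwartz functions $p_j$ such that for every integer $N\geq1$ and every $d>0$,
$$\Big\|\mathcal L(W_T)-p_0-\sum_{j=2}^N(\log T)^{-j/2}p_j\Big\|_d=O\big((\log T)^{-(N+1)/2}\big).$$

To give coefficients, put
$$Z_T=\frac{\nu_1(Q_T-\mu T)}{Th_T},\qquad \vartheta(y)=(1-2Hy)^{-1/(2H)},$$
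so that $\tilde\theta_T=\vartheta(h_TZ_T)$. Let $f_T$ be the density of $Z_T$. We shall prove that, to every order,
$$\mathcal L(W_T)\sim\sum_{j\ge0}\frac{(-\partial_x)^j}{j!}(\Upsilon^jf_T),\qquad \Upsilon(x)=\frac{\vartheta(h_Tx)-1}{h_T}-x-T^{-q}\beta(\vartheta(h_Tx)),\tag{1}$$
where $\Upsilon$ is Taylor expanded in $h_T$. It therefore suffices to describe $f_T$. Define
$$b_1=\tfrac12\big(x_0^2-(4H-1)\mu\big),\qquad b_2=\tfrac12\mu x_0^2-2Ha_2+(\tfrac14-2H^2)\mu^2,$$
$$s_2=\frac{H^2\alpha}{2\alpha-1},\qquad s_3=\frac{2\rho^3\,\mathrm B(\alpha,\alpha)}{\alpha(3\alpha-1)}\quad(\alpha>0),$$
$$s_n=\rho^n\int_{[0,1]^n}\prod_{i\in\mathbb Z/n}|t_i-t_{i+1}|^{\alpha-1}dt\quad(n\ge4,\ n\alpha>1),$$
and $s_n=0$ in the remaining cases.

**Theorem 2.** Write $\mathcal E=\exp\{\sum_{n\geq 1}\nu_n\eta_n(-\partial_x)^n/n!\}$, expanded formally. The following hold in every Schwartz seminorm.

(a) If $H<3/4$, then $f_T=\mathcal Ep_0+o(T^{-1})$, with
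$$\eta_1=b_1T^{-1/2},\quad \eta_2=s_2T^{4H-3}+b_2T^{-1},\quad \eta_n=T^{-n/2}(a_nT+s_nT^{n\alpha})\quad(n\ge3).$$
For $(H,n)=(\frac23,3)$ and $(\frac58,4)$, replace the bracket by $\pi^{-1}c^nT\log T+\mathrm{const}\cdot T$.

(b) If $H=3/4$, then $f_T\sim\mathcal Ep_0$ to every order, with $\eta_1=0$,
$$\eta_2=\frac{9}{32\log T}\Big(\gamma_{\rm E}+2\log2+\frac{\pi-3}2\Big),\qquad \eta_n=s_n(\log T)^{-n/2}\quad(n\ge3).$$
Here $\gamma_{\rm E}$ is Euler's constant.

(c) If $H>3/4$, then $f_T=\mathcal Ep_0+\frac{3\alpha}{2T}(xp_0)'+o(T^{-1})$, with
$$\eta_1=b_1T^{-\alpha},\quad\eta_2=a_2T^{1-2\alpha},\quad\eta_3=a_3T^{1-3\alpha},\quad\eta_n=0\quad(n\ge4).$$

In (a) and (c), terms of order $o(T^{-1})$ are discarded, including those containing $a_n$ with $n\ge5$. Finitely many remain. The two constants in (a) are the only ones in Theorem 2 that we do not evaluate.

**Corollary 3.** (a) In $\|\cdot\|_d$, the error $\mathcal L(W_T)-p_{H,T}$ of the Tudor–Yoshida formula has the following leading term.

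| Range | Leading term |
|---|---|
| $1/2<H<5/8$ | $\frac12\nu_2s_2T^{4H-3}p_0''$ |
| $H=5/8$ or $2/3<H<3/4$ | $-\frac16\nu_3s_3T^{6H-9/2}p_0'''$ |
| $5/8<H<2/3$ | $-T^{-1/2}\big[\nu_1b_1p_0'+\frac16\nu_3a_3p_0'''+(H+\frac12)(x^2p_0)'\big]$ |
| $H=2/3$ | $-\frac{1}{6\pi}\nu_3c^3T^{-1/2}(\log T)\,p_0'''$ |

The third entry is nonzero when $x_0=0$. The others are always nonzero.

(b) The total variation distance from $W_T$ to its limit has exact order $1/\log T$ for $H=3/4$, and exact order $T^{-\min(4H-3,\,2-2H)}$ for $H>3/4$.

**Method.** We use two classical ideas: the Krein system of a convolution operator [9], and the Hankel operator behind the Borodin–Okounkov identity [10]. The identities we need are derived below. Determinant asymptotics such as [11] concern a fixed symbol, whereas ours varies with $T$. We rescale time to $[0,1]$ and cut the kernel off outside a fixed interval. This removes the spectral singularity, and the Hankel operator then admits a regular perturbation expansion.

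## 2. An exact formula

Write $\hat u(\lambda)=\int e^{i\lambda t}u(t)\,dt$, and $\check u$ for the inverse transform. Let $\mathfrak n=\frac12(|t|^{2H})''$ as a distribution, and $G_\epsilon(t)=e^{-|t|/\epsilon}/(2\epsilon)$. The stationary solution $Y$ has covariance $r=G_1*\mathfrak n$, with $\hat r=c|\lambda|^{-\alpha}/(1+\lambda^2)$ [12]. Thus $r(0)=\mu$ and
$$r(t)=\tfrac14\int e^{-|u|}\big(|t+u|^{2H}-|t|^{2H}\big)du=\rho|t|^{\alpha-1}+O(|t|^{\alpha-3}).\tag{2}$$

Let $e(t)=e^{-t}$, and let $R_T$ be the operator with kernel $r(t-s)$ on $L^2(0,T)$. Since $X=Y+(x_0-Y_0)e$, the process $X$ has mean $x_0e$ and covariance operator
$$C_T=R_T+\mu\,e\otimes e-e\otimes r-r\otimes e.\tag{3}$$
Let $\lambda_j$ be its eigenvalues, and $m_j$ the coordinates of $x_0e$ in an eigenbasis. For imaginary $z$,
$$L_T(z):=\log\mathbb Ee^{-zQ_T/2}=-\frac12\sum_j\Big[\log(1+z\lambda_j)+\frac{zm_j^2}{1+z\lambda_j}\Big].$$
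The cumulants of $Q_T$ are therefore $\kappa_n(Q_T)=2^{n-1}(n-1)!\,k_n(T)$, where
$$k_n(T)=\operatorname{tr}C_T^n+nx_0^2\langle e,C_T^{n-1}e\rangle=O(T^n).$$
Termwise estimates give
$$|L_T^{(n)}(z)|\le2^{-n}\kappa_n(Q_T)\quad(n\geq1),\qquad |e^{L_T(z)}|\le\prod_j(1+|z|^2\lambda_j^2)^{-1/4}.\tag{4}$$

Put $\mathcal R=(1+zR_T)^{-1}$, which has norm at most 1, and $g=z\mathcal Rr$. Define
$$\gamma=g(0),\qquad P=1-\int_0^Tg(t)e^{-t}dt,\qquad P_*=e^{-T}-\int_0^Tg(t)e^{t-T}dt.$$

**Lemma 4.** We have $\partial_T\log\det(1+zR_T)=\gamma$. With $V=\frac12(P^2-P_*^2)$ and $\Delta=P^2+\gamma V$,
$$L_T=-\tfrac12\log\det(1+zR_T)-\tfrac12\log\Delta-\frac{zx_0^2V}{2\Delta}.$$

*Proof.* Pairings here are bilinear. The kernel $\Gamma$ of $1-\mathcal R$ is symmetric and invariant under $(s,t)\mapsto(T-s,T-t)$, and $\Gamma(t,0)=g(t)$. Differentiating the Fredholm series gives $\partial_T\log\det(1+zR_T)=\Gamma(T,T)=\gamma$.

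For continuous $u,v$, differentiating the equation for $\mathcal Rv$ gives $\partial_T\mathcal Rv=-\Gamma(\cdot,T)(\mathcal Rv)(T)$. Hence
$$\partial_T\langle u,\mathcal Rv\rangle=(\mathcal Ru)(T)\,(\mathcal Rv)(T).$$
For $u=e^{-t}$ and $u=e^{t}$, the value $(\mathcal Ru)(T)$ is $P_*$ and $e^TP$ respectively. Therefore
$$\partial_TP=-g(T)P_*,\qquad \partial_TP_*=-P_*-g(T)P.$$
So $V$ and $\langle e,\mathcal Re\rangle$ both have derivative $P_*^2$. Both vanish at $T=0$, so they are equal.

By (3), the ratio $\det(1+zC_T)/\det(1+zR_T)$ is a $2\times2$ determinant, equal to
$$(1-z\langle e,\mathcal Rr\rangle)^2+V\big(z\mu-z^2\langle r,\mathcal Rr\rangle\big)=\Delta.$$
Differentiating its logarithm with respect to the coefficient of $e\otimes e$ in (3) gives $\langle e,(1+zC_T)^{-1}e\rangle=V/\Delta$. ∎

## 3. Expansion of the characteristic function

### 3.1 Regular families

For $T\ge1$ and $\xi\in\mathbb R$, put
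$$\epsilon=1/T,\qquad\zeta=-2i\xi,\qquad z=\zeta\epsilon^\alpha.$$
Let $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. Let $S^m$ be the space of smooth functions with $|u^{(j)}(\lambda)|\le C_j\langle\lambda\rangle^{m-j}$ for all $j$, and let $\mathcal S$ be the Schwartz space.

Consider families $u(\epsilon,\xi)$, smooth in $\xi$, with values in a Banach or Fréchet space. The notation $u=\mathcal O(\epsilon^N)$ has two meanings.

* If $\alpha>0$, every seminorm of every $\xi$-derivative of $u$ is at most $C\epsilon^N\langle\xi\rangle^C$. The constant may depend on the seminorm and the derivative.
* If $\alpha\le0$, we fix an arbitrary integer $n_0$ and work with Taylor polynomials modulo $\xi^{n_0+1}$. Every seminorm of every coefficient must be $O(\epsilon^N)$. In this case a family vanishing at $\xi=0$ is nilpotent.

Call $u$ **regular** if, for every $N$,
$$u=\sum_{\text{finite}}\epsilon^jz^m(\log T)^l\,u_{jml}(\xi)+\mathcal O(\epsilon^N).$$
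Here $j,m,l\ge0$ are integers, $u_{jml}=\mathcal O(1)$ does not depend on $\epsilon$, and $l=0$ if $\alpha$ is irrational. For symbol-valued families, the order of the symbol space may depend on $N$.

Call $u$ **minor** if all monomials can be taken divisible by $\epsilon z$ or $\epsilon^2$. Call it **reduced** if the constant monomial ($j=m=l=0$) is also allowed. For $\alpha>0$, a reduced family is its limit $u^\circ(\xi)$ plus a minor family, and a minor family is $\mathcal O(\epsilon^{1+\alpha/2})$.

The regular and the reduced classes are each stable under sums and under continuous linear and bilinear maps. The product of a minor and a regular family is minor.

A **$z$-series** is a formal series $\sum_{m\ge1}c_mz^m$ whose coefficients are polynomials in $\log T$, and constants if $\alpha$ is irrational. In each estimate it is truncated at a sufficiently high order. Let
$$A(z)=\sum_{m\ge1}(-1)^{m-1}a_mz^m/m.$$
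When $m\alpha$ is a positive odd integer, $a_m$ denotes an affine function of $\log T$ whose constant term may change between formulas. If $m\alpha=1$, its slope is $c^m/\pi$.

**Proposition 5.** For every $H$, the family $L_T(z)+\frac12TA(z)$ is regular. If $\alpha>0$, there are $z$-series $B_0,B_1$ and a function $\Lambda(\xi)=\mathcal O(1)$ such that, modulo minor families,
$$-\tfrac12\log\det(1+zR_T)\equiv-\tfrac12TA(z)+B_0(z)+\Lambda(\xi),\tag{5}$$
$$L_T(z)\equiv-\tfrac12TA(z)+B_1(z)+\Lambda(\xi)-\frac{3\alpha}{2T}\,\xi\Lambda'(\xi).\tag{6}$$

The rest of this section proves the proposition.

### 3.2 A smooth symbol

Fix a smooth, real, even function $\chi$, equal to 1 on $[-2,2]$ and supported in $[-3,3]$. Put
$$w=(1+\epsilon^2\lambda^2)^{-1},\qquad F_0=\widehat{\chi\mathfrak n},\qquad F=wF_0+F_1,$$
where $\check F_1(t)=\chi(2t)\,[G_\epsilon*((1-\chi)\mathfrak n)](t)$. Then:

* $F$ is real and even, and $\check F(t)=\epsilon^{\alpha-1}r(t/\epsilon)$ on $[-1,1]$.
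* $F_1$ is exponentially small in $\mathcal S$, because the supports of $\chi(2\,\cdot)$ and $1-\chi$ are separated.
* $F_0\in S^{-\alpha}$, and $F_0-c|\lambda|^{-\alpha}$ decreases rapidly at infinity with all its derivatives. This holds because $(1-\chi)\mathfrak n$ is itself a symbol.

Set $\sigma=1+\zeta F$ and $\ell=\log\sigma$. Note that $\operatorname{Re}\sigma=1$.

With $u=\zeta wF_0$, we have $\ell=\log(1+u)+\mathcal O(\epsilon^\infty)$ in $\mathcal S$. Let
$$\ell_M=\log(1+u)-\sum_{1\le m<M}(-1)^{m-1}u^m/m.$$
Then
$$\frac{\partial w}{\partial(\epsilon^2)}=-\lambda^2w^2,\qquad \frac{\partial\ell_M}{\partial(\epsilon^2)}=\lambda^2w\,\frac{(-u)^M}{1+u},$$
and $w$ is bounded in $S^0$.

If $\alpha>0$, it follows that the $n$th derivative of $\ell_M$ in $\epsilon^2$ is $\mathcal O(1)$ in $S^{2n-M\alpha}$. If $\alpha\le0$, it is $\mathcal O(1)$ in $S^{2n+n_0}$, and $\ell_M=0$ for $M>n_0$. Taylor's formula gives:

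> $(*)$ To any prescribed order, $\ell$ has an expansion in powers of $\epsilon^2$ in some $S^m$. For $M$ large enough, $\ell_M$ has such an expansion in $S^{-2}$.

Let $\chi_0=1$, and $\chi_p=\lambda^{-2p}(1-\chi(3\lambda))$ for $p\ge1$.

**Lemma 6.** For $p\ge0$ and $s\in\{0,1\}$, there is a $z$-series $A_{p,s}$ such that, to every order,
$$\frac1{2\pi}\int\chi_pw^s\ell\,d\lambda\sim\epsilon^{2p-1}A_{p,s}(z)+\sum_{j\ge0}\epsilon^{2j}d_j(\xi),\qquad d_j=\mathcal O(1).$$
Moreover $A_{0,0}=A$, and $d_0$ does not depend on $s$.

*Proof.* By $(*)$, the remainder $\ell_M$ contributes a series in $\epsilon^2$. The term $u^m$ contributes $\zeta^m\int\chi_pF_0^mw^n$, with $n=m+s$.

The function $\chi_pF_0^m$ equals $c^m|\lambda|^{-a}1_{|\lambda|\ge1}$, with $a=m\alpha+2p$, plus a rapidly decreasing function. The latter again contributes a series in $\epsilon^2$. For $\epsilon<1$,
$$\int_{|\lambda|\ge1}|\lambda|^{-a}w^nd\lambda=\mathrm B\Big(\frac{1-a}2,n-\frac{1-a}2\Big)\epsilon^{a-1}+\sum_{j\ge0}\binom{-n}j\frac{2\epsilon^{2j}}{a-1-2j}.$$
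For $1-2n<a<1$ this follows by subtracting the integral over $[-1,1]$ from that over $\mathbb R$. It extends by analytic continuation. At $a=2j+1$, the two singular terms combine to $\epsilon^{a-1}\big(2\binom{-n}j\log T+\mathrm{const}\big)$.

Finally $\zeta^m\epsilon^{a-1}=\epsilon^{2p-1}z^m$, and the constant terms of the series in $\epsilon^2$ do not involve $s$. ∎

Let $Ju=\frac i\pi\,\mathrm{p.v.}\!\int\frac{u(v)}{\lambda-v}dv$. This operator multiplies $\check u$ by $\operatorname{sgn}t$. For $a>0$ it maps $S^{-a}$ continuously to $S^0$. Indeed,
$$\|Ju\|_\infty\le C\big(\|u'\|_\infty+\|\langle\lambda\rangle^au\|_\infty\big),$$
and $J$ commutes with $\partial_\lambda$ and $\lambda\partial_\lambda$. Define
$$\sigma_\pm=e^{(\ell\pm J\ell)/2},\qquad\tau=\sigma_-/\sigma_+=e^{-J\ell}.$$

**Lemma 7.** The symbol $\tau$ is reduced. If $\alpha>0$, then $\sigma_\pm$ and $\sigma_\pm^{-1}$ are $\mathcal O(1)$ in $S^0$.

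*Proof.* Use the identity
$$\frac1{\lambda-v}=\frac{(\lambda/v)^{2M}}{\lambda-v}-\sum_{j=0}^{2M-1}\frac{\lambda^j}{v^{j+1}}.$$
Since $\ell$ is even, it gives
$$J\ell=J\big(\chi(3\,\cdot)\ell\big)+\lambda^{2M}J(\chi_M\ell)-\frac i\pi\sum_{p=1}^M\lambda^{2p-1}\int\chi_p\ell.$$
For large $M$, $(*)$ expands the first two terms in powers of $\epsilon^2$ to the required order. Lemma 6 expands the others. Hence $J\ell$ is reduced. If $\alpha\le0$, it is nilpotent, and we are done.

Let $\alpha>0$. Then $J\ell=\mathcal O(1)$ in $S^0$. The function $v=\operatorname{Im}\ell$ satisfies $|v|\le\pi/2$ and $\|v'\|_\infty+\|v\|_{L^{2/\alpha}}\le C|\xi|$. Also
$$|\operatorname{Re}J\ell(\lambda)|\le\frac1\pi\int_0^\infty|v(\lambda-t)-v(\lambda+t)|\,\frac{dt}t.$$
Split this integral at $\langle\xi\rangle^{-1}$ and $\langle\xi\rangle^{2/\alpha}$, and use Hölder's inequality on the last part. We get $|\operatorname{Re}J\ell|\le C\log(2+|\xi|)$.

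This proves the bounds on $\sigma_\pm^{\pm1}$. The same estimate holds for the limit $(J\ell)^\circ$. Now apply
$$e^{a+b}=e^a\sum_{j<n}\frac{b^j}{j!}+\frac{b^n}{(n-1)!}\int_0^1(1-t)^{n-1}e^{a+tb}\,dt\tag{7}$$
with $a=-(J\ell)^\circ$ and $a+b=-J\ell$. Here $b$ is minor, and $e^{a+tb}=\mathcal O(1)$ in $S^0$ uniformly in $t$. Hence $\tau$ is reduced. ∎

### 3.3 The Hankel system

Symbols now act as Fourier multipliers. For fixed $\epsilon$ we have $\ell\in S^{-2-\alpha}$, so $\check\ell$ is continuous, bounded and integrable. Expanding the exponential shows that $\sigma_+^{\pm1}$ is convolution with $\delta$ plus a bounded integrable function supported in $[0,\infty)$. For $\sigma_+$, this function has right limit $\check\ell(0)$ at 0. The kernels of $\sigma_-^{\pm1}$ are the reflected ones, and $\tau^{-1}(\lambda)=\tau(-\lambda)$.

By integration by parts, $u\mapsto\check u|_{[1/2,\infty)}$ maps every $S^m$ continuously into $\mathcal S[\frac12,\infty)$. So $\check\tau$ is reduced in that space. Consequently
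$$(\mathcal Ky)(t)=\int_0^\infty\check\tau(1+t+s)\,y(s)\,ds$$
is a reduced family of compact operators on $L^2(0,\infty)$.

For $x,y\in L^2(0,\infty)$, write $x_-(t)=x(-t)$ and $y_+(t)=y(t-1)$, extended by zero. For $t>0$,
$$(\tau^{-1}y_+)(-t)=\mathcal Ky(t),\qquad(\tau x_-)(1+t)=\mathcal Kx(t).\tag{8}$$

**Lemma 8.** The inverse $(1-\mathcal K^2)^{-1}$ exists and is reduced.

*Proof.* If $\alpha\le0$, then $\mathcal K$ is nilpotent. Let $\alpha>0$. Given $y$, put
$$x=-\mathcal Ky,\qquad f=(1-\mathcal K^2)y,\qquad v=\sigma_+^{-1}x_-+\sigma_-^{-1}y_+.$$
By (8), $\sigma_+v$ vanishes on $t<0$, and hence so does $v$. Also $\sigma_-v=f_+$ on $t>1$, so $v=\sigma_-^{-1}f_+$ there. Finally, $\sigma v=\sigma_-x_-+\sigma_+y_+$ vanishes on $(0,1)$. Since $\operatorname{Re}\sigma=1$,
$$\|v\|^2=\operatorname{Re}\int_1^\infty(\sigma v)\,\bar v\,dt\le\|\sigma\|_\infty\|\sigma_-^{-1}\|_\infty\|v\|\,\|f\|.$$
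As $\sigma_+y_+=1_{t>1}\,\sigma v$, Lemma 7 gives $\|y\|\le C\langle\xi\rangle^C\|f\|$.

By the Fredholm alternative, $1-\mathcal K^2$ is invertible, with inverse $\mathcal O(1)$. The same holds for its norm limit $1-(\mathcal K^\circ)^2$. The two operators differ by a minor family, so iterating the resolvent identity proves the claim. ∎

**Lemma 9.** There are reduced families $\phi,\psi\in C^\infty[0,\frac12]$ such that, with $S=\exp(\frac\epsilon{2\pi}\int w\ell)$,
$$T\gamma=\frac1{2\pi}\int\ell-\phi(0),$$
$$SP\sim1+\sum_{j\ge0}\epsilon^{j+1}\phi^{(j)}(0),\qquad SP_*\sim\sum_{j\ge0}\epsilon^{j+1}\psi^{(j)}(0).$$

*Proof.* Let $U=\delta-Tg(Tt)1_{[0,1]}(t)$. The equation $(1+zR_T)g=zr$ says that
$$\sigma U=\delta+v_-+v_+,$$
where $v_-$ and $v_+$ are bounded integrable functions supported in $t\le0$ and $t\ge1$ respectively. Define $x$ and $y$ by $\delta+x_-=\sigma_-^{-1}(\delta+v_-)$ and $y_+=\sigma_+^{-1}v_+$. Then
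$$\sigma_+U=\delta+x_-+\tau^{-1}y_+,\qquad\sigma_-U=\tau(\delta+x_-)+y_+.$$
The left sides vanish on $t<0$ and on $t>1$ respectively. By (8),
$$x=-\mathcal Ky,\qquad(1-\mathcal K^2)y=-\check\tau(1+\cdot).$$
So $x$ and $y$ are reduced in $L^2$. It follows that
$$\phi(t)=\int_0^\infty\check\tau(1-t+s)y(s)\,ds,\qquad\psi(t)=\check\tau(1-t)+\int_0^\infty\check\tau(1-t+s)x(s)\,ds$$
are reduced in $C^\infty[0,\frac12]$.

For $0<t\le\frac12$ we have $(\sigma_+U)(t)=\phi(t)$ and $(\sigma_-U)(1-t)=\psi(t)$. Letting $t\downarrow0$ in the first identity gives $\check\ell(0)-T\gamma=\phi(0)$.

Since $\log S=\int_0^\infty e^{-t/\epsilon}\check\ell(t)\,dt$, the convolution rule for Laplace transforms gives
$$SP=\int e^{-t/\epsilon}\,\sigma_+U,\qquad SP_*=\int e^{(t-1)/\epsilon}\,\sigma_-U.$$
The functions $\sigma_\pm U-\delta$ and their $\xi$-derivatives have $L^2$ norms bounded polynomially in $T$ and $\xi$ (at $\xi=0$ if $\alpha\le0$). This follows from $\|\mathcal R\|\le1$, from Lemma 7, and from $F=O(T^2)$ in $S^{-1}$.

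Hence the regions $t>\frac12$ in the first integral and $t<\frac12$ in the second contribute $\mathcal O(\epsilon^\infty)$. Taylor expansion of $\phi$ and $\psi$ finishes the proof. ∎

### 3.4 Proof of Proposition 5

By Lemmas 6 and 9, $T\gamma-TA(z)$ is reduced. For $\alpha>0$ its constant term is $D=d_0-\phi^\circ(0)$, where $d_0$ comes from Lemma 6 with $p=0$.

**The determinant.** By Lemma 4,
$$\log\det(1+zR_T)=\log\det(1+zR_1)+\int_1^T\gamma(t,z)\,dt.$$
The first term is a $z$-series by Taylor's formula. The part $A(z)$ of $\gamma$ integrates to $TA(z)$ plus a $z$-series.

Replacing $T$ by $t=sT$ at fixed $z$ replaces $(\epsilon,\xi)$ by $(\epsilon/s,\xi s^\alpha)$. So a monomial of $T\gamma-TA$ contributes
$$\epsilon^jz^m\int_\epsilon^1s^{-j-1}(\log sT)^l\,u(\xi s^\alpha)\,ds.$$
Since $\gamma$ vanishes at $\xi=0$, we may assume that each monomial and the error term do too.

Fix $N$. Split $u$ into its Taylor polynomial of degree less than $M$ and a remainder $\xi^M\mathcal O(1)$, with $M\alpha>N+j$. If $\alpha\le0$, take $M>n_0$ instead, and there is no remainder.

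* For the remainder, extend the integral to $s=0$. This gives monomials with the same $j,m$ and no higher power of $\log T$, with error $\mathcal O(\epsilon^N)$.
* For a term $\xi^n$, integrate explicitly. The endpoint $s=1$ gives monomials with the same $j,m$. The endpoint $s=\epsilon$ gives a constant times $z^{m+n}$.

An additional logarithm appears only if $n\alpha=j$. We have $n\ge1$ for the constant monomial and $j\ge1$ for the others. So this requires $\alpha$ to be rational, and for the constant monomial it requires $\alpha=0$.

It remains to integrate the error $E(\epsilon,\xi)$ of the expansion. Choose $M$ as above with $j=0$, and expand far enough that $E=\mathcal O(\epsilon^{N'})$ with $N'>N+M|\alpha|$. A Taylor term $\xi^nE_n(\epsilon)$ with $n<M$ contributes
$$\xi^n\epsilon^{n\alpha}\int_1^Tt^{n\alpha-1}E_n(1/t)\,dt=\mathrm{const}\cdot z^n+\mathcal O(\epsilon^N).$$
The Taylor remainder contributes $\mathcal O\big(\int_\epsilon^1(\epsilon/s)^Ns^{M\alpha-1}ds\big)=\mathcal O(\epsilon^N)$.

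Thus $\log\det(1+zR_T)-TA$ is regular. For $\alpha>0$ we obtain (5), with
$$\Lambda(\xi)=-\frac12\int_0^1D(\xi s^\alpha)\,\frac{ds}s,\qquad\text{so that}\qquad D=-2\alpha\,\xi\Lambda'.$$

**The remaining terms.** These are analytic functions of the regular families $\log S$, $SP-1$, $SP_*$ and $\gamma$, near the origin. If $\alpha\le0$, the four families are nilpotent, so substitution preserves regularity.

If $\alpha>0$, the four families are $\mathcal O(\epsilon^{\alpha/2})$. Substitution is then valid on $|\xi|\le T^\kappa$, for a small fixed $\kappa>0$ and large $T$. The resulting error estimate for $L_T$ extends to all $\xi$. Indeed, by (4), each derivative of the error is polynomially bounded in $(T,\xi)$. On $|\xi|>T^\kappa$, such a bound is $\mathcal O(\epsilon^N)$ for every $N$.

For $\alpha>0$, Lemmas 6 and 9 give, modulo minor families,
$$\gamma\equiv A+\epsilon D,\qquad\log P\equiv-A_{0,1}-\epsilon D,\qquad P_*^2\equiv0.$$
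Hence
$$\log\Delta\equiv-2A_{0,1}+\log(1+A/2)-\tfrac32\epsilon D,\qquad \frac{zV}\Delta\equiv\frac z{2+A}.$$
Lemma 4 now gives (6). ∎

## 4. The cumulants

Take the coefficient of $\xi^n$ in Proposition 5. We obtain two statements.

**(C1)** For every $H$, the difference $k_n(T)-a_nT$ has a complete expansion in the functions $T^{m\alpha-j}(\log T)^l$, with $0\le m\le n$ and $j\ge0$. There are no logarithms if $H$ is irrational.

**(C2)** For $\alpha>0$, there is a constant $s_n^*$ such that both $k_n(T)$ and $\operatorname{tr}R_T^n$ equal
$$a_nT+s_n^*T^{n\alpha}+O\big((1+T^{n\alpha-1})\log^CT\big).$$

We now identify the constants in Theorem 2.

**The case $n\alpha>1$.** By (2), $0\le T^{1-\alpha}r(Tt)\le C|t|^{\alpha-1}$, and this function tends to $\rho|t|^{\alpha-1}$. Fatou's lemma and (C2) show that the integral defining $s_n$ is finite. Dominated convergence then gives $s_n^*=s_n$ for $n\geq4$.

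**The case $n=3$, $\alpha>0$.** Ordering the three integration variables gives
$$(\operatorname{tr}R_T^3)''=6r(T)\int_0^Tr(t)r(T-t)\,dt\sim6\rho^3\mathrm B(\alpha,\alpha)T^{3\alpha-2}.$$
Integrating twice gives $s_3^*=s_3$ whenever $3\alpha\ne1$.

**The case $n=2$.** We claim that for $\alpha\ne\frac12$,
$$\operatorname{tr}R_T^2=a_2T+s_2T^{2\alpha}-2H^2\mu^2+2\int_T^\infty(t-T)\big(r(t)^2-\rho^2t^{2\alpha-2}\big)dt.\tag{9}$$
The left side is $2\int_0^T(T-t)r^2dt$. For $\alpha<0$, the claim therefore reduces to $M:=\int_0^\infty tr^2dt=H^2\mu^2$.

Let $M'=\int_0^\infty t(r')^2dt$. Parseval's formula gives
$$I:=\rho\int_0^\infty t^\alpha r\,dt=\frac{\rho c\,\Gamma(2H)\cos\pi H}{2\pi}\,\mathrm B(1-2H,2H)=\frac{\alpha\mu^2}2.$$
On $t>0$ we have $r-r''=\rho t^{\alpha-1}$. Multiply this by $tr$ and by $t^2r'$, and integrate by parts:
$$M+M'-\mu^2/2=I,\qquad M'-M=-(\alpha+1)I.$$
Hence $M=H^2\mu^2$.

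Estimate (2) holds locally uniformly for complex $H$ with $0<\operatorname{Re}H<1$. So both sides of (9) are meromorphic there, and (9) follows for all $\alpha\ne\frac12$. Its last term is $O(T^{2\alpha-2})$.

At $\alpha=\frac12-u$, as $u\to0$,
$$a_2=\rho^2\big(u^{-1}-1+\pi+2\gamma_{\rm E}+4\log2+o(1)\big),$$
$$s_2T^{2\alpha}=\rho^2T\big(-u^{-1}-2+2\log T+o(1)\big).$$
Therefore, for $H=3/4$,
$$\operatorname{tr}R_T^2=\tfrac9{32}T\Big(\log T+\gamma_{\rm E}+2\log2+\frac{\pi-3}2\Big)+O(1).\tag{10}$$

**The initial condition.** As $T\to\infty$, Parseval's formula gives
$$\langle e,e\rangle\to\tfrac12,\qquad\langle e,r\rangle\to H\mu,\qquad\langle e,R_Te\rangle\to H\mu.$$
If $H<3/4$, it also gives
$$\langle r,r\rangle\to\tfrac12a_2,\qquad\langle r,R_Te\rangle\to\tfrac12\big((H+\tfrac14)a_2+H^2\mu^2\big).$$
For the last limit, use $2\int_0^\infty r(t)r(s-t)dt=(r*r)(s)+\int_0^sr(t)r(s-t)dt$.

By (3), for $H<3/4$ we get $\operatorname{tr}C_T^2-\operatorname{tr}R_T^2\to\mu^2/4-2Ha_2$ and $\langle e,C_Te\rangle\to\mu/4$. Consequently
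$$\begin{aligned}k_1&=\mu T+b_1+o(1)&&\text{for all }H,\\ k_2&=a_2T+s_2T^{2\alpha}+b_2+o(1)&&\text{for }H<3/4.\end{aligned}\tag{11}$$

## 5. Proofs of the main results

Let $\Xi_T(\xi)=\log\mathbb Ee^{i\xi Z_T}$ and $\Xi_0=\log\hat p_0$. In this section $\mathcal O$ always has its first meaning, with polynomial weights in $\xi$.

**Step 1: expansion of $\Xi_T$.** For $n\ge2$ we have $\kappa_n(Z_T)=\nu_nk_n/(Th_T)^n$. By (4), $|\Xi_T^{(n)}|\le|\kappa_n(Z_T)|$ on $\mathbb R$.

*Let $H<3/4$.* By (C1), the normalized cumulants have complete expansions in $T^{1-n/2}$ (for $n\geq2$) and the powers
$$T^{m\alpha-j-n/2}=T^{-m(3/2-2H)-(n-m)/2-j},$$
multiplied by powers of $\log T$. Apart from the limit variance, all exponents lie in $\Omega$. For any $N$, all cumulants of sufficiently high order are $O(T^{-N})$. Taylor's formula thus gives a complete expansion of $\Xi_T-\Xi_0$, with coefficients polynomial in $\xi$.

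By Section 4, its terms through order $T^{-1}$ are those of $\sum\nu_n\eta_n(i\xi)^n/n!$. Indeed, for $n\ge3$ the error in (C2) is $o(T^{n/2-1})$. So is $s_n^*T^{n\alpha}$ when $n\ge4$ and $n\alpha<1$, and so is $T\log T$ when $n\ge5$. For $\alpha\le0$, (C1) gives $k_n=a_nT+O(\log^CT)$.

*Let $H=3/4$.* The same argument works in powers of $(\log T)^{-1/2}$. By (C2), (10) and (11), the cumulants of $Z_T$ differ from those of $p_0$ by $\nu_n\eta_n+O(T^{-1/3})$.

*Let $H>3/4$.* By (2) and (3), the kernel $T^{1-\alpha}C_T(Ts,Tt)$ converges in $L^2([0,1]^2)$ to $\rho|s-t|^{\alpha-1}$. Hence $\Xi_T\to\Xi_0$.

Apply (6) at $\nu_1\xi$. Centering removes the linear term of $TA(z)$. The remaining exponents have the form $m\alpha-1$ with $m\ge2$, or $j+m\alpha$. The positive ones lie in $\Omega$, because
$$\alpha=(1-\alpha)+(2\alpha-1),\qquad1=2(1-\alpha)+(2\alpha-1).$$
The constant term is $\Lambda(\nu_1\xi)=\Xi_0$, and (11) identifies the linear term of $B_1$. Through order $T^{-1}$, the expansion is
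$$\Xi_0+\sum_{n\le3}\frac{\nu_n\eta_n(i\xi)^n}{n!}-\frac{3\alpha}{2T}\,\xi\,\Xi_0'.$$

**Step 2: Fourier inversion.** Put $\lambda_j'=\lambda_j/(Th_T)$. Let $E_L$ be the $L$th elementary symmetric function of the numbers $(\lambda_j')^2$. By (4),
$$|e^{\Xi_T(\xi)}|\le\big(1+(2\nu_1\xi)^{2L}E_L\big)^{-1/4}.$$

We have $\liminf_TE_L>0$ for every $L$. If $H\le3/4$, this holds because $\sum(\lambda_j')^2$ has a positive limit while $\sum(\lambda_j')^4\to0$. If $H>3/4$, it holds because $\lambda_j'\to\lambda_j^\circ$, and the limit kernel is positive definite of infinite rank.

Also $\Xi_T=\mathcal O(1)$. Hence each Schwartz seminorm of $e^{(1-t)\Xi_0+t\Xi_T}$ is bounded for large $T$, uniformly in $t\in[0,1]$.

Apply (7) with $a=\Xi_0$ and $b=\Xi_T-\Xi_0$, and invert the Fourier transform. This gives a complete expansion of $f_T$ in every Schwartz seminorm, in the scale of Theorem 1. Since $-\xi\hat p_0'$ is the Fourier transform of $(xp_0)'$, it also proves Theorem 2.

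**Step 3: the estimator.** Choose $v_1,v_2\in C_c^\infty(\mathbb R)$ such that, near 0,
$$yv_1(y)=\vartheta(y)-1-y,\qquad v_2(y)=-\beta(\vartheta(y)).$$
Cutting off close enough to 0 ensures $|(yv_1)'|\le\frac14$. For small $(h,k)$, define
$$\Psi_{h,k}(x)=x+xv_1(hx)+kv_2(hx).$$
This is a diffeomorphism of $\mathbb R$ with derivative in $[\frac12,\frac32]$. All derivatives in $(x,h,k)$ of it and of its inverse are polynomially bounded in $x$, uniformly in $(h,k)$.

The push-forward $f\mapsto(f\circ\Psi_{h,k}^{-1})(\Psi_{h,k}^{-1})'$ is therefore equicontinuous on $\mathcal S$, and it has a Taylor expansion in $(h,k)$ of every order. Pairing with a test function identifies this expansion as $\sum_j(-\partial_x)^j[(\Psi_{h,k}-x)^jf]/j!$.

Take $h=h_T$. Take $k=T^{-q}$ if $H<3/4$, and $k=0$ otherwise. For a small fixed $\kappa>0$ and large $T$, we have $W_T=\Psi_{h,k}(Z_T)$ on the event $\{|h_TZ_T|\le\kappa\}$.

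All moments of $Z_T$ are bounded, so the complement of this event has probability $O(T^{-N})$ for every $N$. Moreover $|W_T|\le C/h_T$ and $|\Psi_{h,k}(x)|\le C\langle x\rangle$. The laws of $W_T$ and $\Psi_{h,k}(Z_T)$ thus differ by $O(T^{-N})$ in $\|\cdot\|_d$, for every $N$. This proves (1).

For $H\ne3/4$, the exponents of $h$ and of nonzero $k$ lie in $\Omega$. For $H=3/4$, $h$ is smaller than every power of $1/\log T$. The coefficients do not depend on $N$, by uniqueness of asymptotic expansions. This proves Theorem 1. ∎

**Proof of Corollary 3.** By uniqueness of expansions, $p_{H,T}$ consists of $p_0$ and our terms of order $T^{-q}$. Insert Theorem 2(a) in (1), using
$$\Upsilon=(H+\tfrac12)h_Tx^2-T^{-q}\beta(1)+\cdots.$$
The largest remaining terms are those in the table. If $x_0=0$, the third entry has first moment
$$T^{-1/2}\Big[\frac{4H-1}{4H}+\Big(H+\frac12\Big)\nu_2a_2\Big]>0.$$
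The other entries are nonzero multiples of derivatives of $p_0$.

For $H=3/4$, the leading correction to $p_0$ is $\frac12\nu_2\eta_2p_0''$, which is nonzero. For $H>3/4$, it is the dominant part of
$$\tfrac12\nu_2a_2T^{3-4H}p_0''-(H+\tfrac12)T^{2H-2}(x^2p_0)'.$$
Both terms are nonzero, and they have the same order only at $H=5/6$. Cancellation there would force $p_0=C\exp(C'x^3)$, which is not a probability density. ∎
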